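# Ballistic Relaxation of Andersen Dynamics without Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen dynamics is expected to equilibrate faster than diffusive samplers, because momentum lets it move ballistically. For large systems this is known when the potential energy is convex or nearly so, which excludes most molecular models. Here we show that convexity is needed only after coarse-graining. For networks of non-convex springs, we prove that the relaxation time in relative entropy is of exact order $1/\gamma+\gamma/\omega^2$, uniformly in the number of particles. In this formula $\gamma$ is the collision frequency per particle and $\omega^2$ is the lowest eigenvalue of the network Laplacian. The result holds at every temperature for chains and for networks with long strands, and at high temperature for all networks of bounded degree. In particular, a non-convex chain of $m$ beads relaxes in time of order $m$, whereas overdamped dynamics needs time of order $m^2$.

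## 1. Introduction

Simulating a molecular system at fixed temperature requires a thermostat. In the one proposed by Andersen [2], the particles follow Newton's equations, and each of them occasionally receives a fresh Maxwellian velocity. The resulting piecewise deterministic Markov process preserves the Boltzmann–Gibbs distribution. When all velocities are redrawn together, it is the randomized Hamiltonian Monte Carlo (HMC) method [7] of MCMC inference.

Bou-Rabee and Eberle [6] asked how the convergence of this process depends on the collision frequency in high dimension, and whether a good choice of frequency beats random walk methods. A chain of $m$ beads joined by springs is a natural test. Diffusive dynamics needs time of order $m^2$ to relax its longest mode, while a sound wave crosses the chain in time of order $m$. Oscillations on the shorter time scale are seen in simulations of polymers [11]. However, bond potentials are usually not convex. A spring with positive rest length in $\mathbb R^3$ is already an example. The negative curvature is then of order one and sits on every bond, while the curvature that restores the longest mode is of order $m^{-2}$.

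Much is known when the negative curvature is absent or small. Ergodicity of Andersen dynamics on a torus was proved in [12]. The couplings of [6] give dimension-free Wasserstein bounds for strongly convex potentials, and for non-convex potentials on a torus with pair interactions of size $O(1/m)$. For convex potentials with spectral gap $\omega^2$, kinetic Langevin dynamics and randomized HMC converge in $L^2$ at a rate of order $\omega$ [8, 18], and no lift does better [13]. Under a Hessian bound $\nabla^2U\ge-K$, these methods give the rate $\omega^2/(\omega+\sqrt K)$, so the gain disappears for the chain. Lu [17] obtained the rate $\omega$ in relative entropy for convex potentials. His result was extended to randomized HMC in [20, 21], where negative curvature of order $\omega^2$ is allowed. Some further structure is necessary, since a log-Sobolev inequality and a Hessian bound alone do not permit a square-root speed-up for any sampler [23]. The work closest to ours in spirit is that of Li and Lu [16]. They derive entropy decay for kinetic Langevin dynamics from Hessian bounds along all scales of the Polchinski flow, and apply this to the lattice sine-Gordon model.

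Here we consider massless systems, for which the question is the dependence on the system size. We prove that Andersen dynamics is ballistic if the potential becomes convex after one Gaussian coarse-graining, the fluctuations below that scale satisfy a log-Sobolev inequality, and forces in soft directions are small. No smallness of the non-convexity is required. We verify these conditions for networks of springs that are arbitrary on a bounded set and uniformly convex outside it. The upper and lower bounds match for every collision frequency. To our knowledge, this is the first proof of a size-uniform square-root speed-up of exponential entropy decay for such non-convex systems.

The proof differentiates squared Wasserstein distances twice in time, an idea due to Lu [17]; see also [20]. We apply it to two functionals. One is the distance between coarse-grained laws. The other is a Moreau–Yosida envelope of the entropy, and it pays for the error made in coarse-graining. The splitting of entropy into two scales follows the work of Grunewald, Otto, Villani and Westdickenberg on reversible dynamics [14]. For chains we also prove a covariance bound of Brascamp–Lieb type at all temperatures, using a Bochner identity in a metric adapted to the network.

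We close with the limits of the results. They concern the exact dynamics, bounded Hessians and a fixed bond graph. Fluids, excluded volume and crystals at low temperature are not covered.

## 2. Andersen dynamics and coarse-graining

This section fixes notation, splits the entropy into three parts, and states the differential inequality on which the proofs rest.

### 2.1. Andersen dynamics

Consider $m$ particles of unit mass in $\mathbb R^n$ at inverse temperature $\beta$, and put $N=mn$. The process $(X_t,V_t)$ follows $\dot x=v$, $\dot v=-\nabla U(x)$. At the jump times of a Poisson process of intensity $\lambda$, the velocity of a uniformly chosen particle is redrawn from $\mathcal N(0,\beta^{-1}I_n)$. We write
$$\gamma=\lambda/m$$
for the collision frequency per particle.

Multiplying $(x,v)$ by $\sqrt\beta$ replaces $U$ by $\beta U(\cdot/\sqrt\beta)$ and $\beta$ by $1$. It does not change times, relative entropies or Hessian bounds. We therefore take $\beta=1$, except in Section 3.2.

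In this section $U\in C^2(\mathbb R^N)$ has bounded Hessian, and $\mu=e^{-U}dx$ is a probability measure with finite moments of all orders. The invariant measure is $\Pi=\mu\otimes\mathcal N$, where $\mathcal N$ is the standard Gaussian measure on $\mathbb R^N$. The semigroup $(p_t)$ has generator
$$\mathcal G=\mathcal L+\gamma\sum_{i=1}^m(\mathsf P_i-\mathrm{Id}),\qquad \mathcal L=v\cdot\nabla_x-\nabla U\cdot\nabla_v ,$$
where $\mathsf P_i$ averages over $v_i$.

We write $H(\cdot|\cdot)$ for relative entropy, $I(\cdot|\cdot)$ for relative Fisher information, $\mathcal W$ for the 2-Wasserstein distance, and $S(\sigma)=\int\sigma\log\sigma\,dx$. A measure satisfies $\mathrm{LSI}(\alpha)$ if $H\le I/(2\alpha)$ relative to it.

**Definition 2.1** (Relaxation time).
$$t_{\rm rel}=\inf\big\{t\ge0:\ H(\nu p_t|\Pi)\le\tfrac12H(\nu|\Pi)\ \text{ for all probability measures }\nu\big\}.$$

### 2.2. Coarse-graining

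Fix $\tau>0$ and let $Z\sim\mathcal N$ be independent of everything else. For $X\sim\mu$, let $\bar\mu=e^{-\bar U}dy$ be the law of $Y=X+\sqrt\tau Z$. The conditional law of $X$ given $Y=y$ is the *tethered measure*
$$\mu^y(dx)\propto\exp\big(-U(x)-|x-y|^2/(2\tau)\big)\,dx .$$
Differentiating the convolution in either factor gives
$$\nabla\bar U(y)=\int\nabla U\,d\mu^y,\qquad
\nabla^2\bar U(y)=\int\nabla^2U\,d\mu^y-\operatorname{Cov}_{\mu^y}(\nabla U)=\frac1\tau-\frac{\operatorname{Cov}_{\mu^y}(x)}{\tau^2}. \tag{2.1}$$

Let $\nu$ be a law on phase space with position marginal $\rho$. Define $\bar\rho$ and $\rho^y$ in the same way, starting from $X\sim\rho$. By the chain rule,
$$H(\nu|\Pi)=H_{\rm vel}+H(\rho|\mu),\qquad H(\rho|\mu)=H_{\rm mic}+H_{\rm mac},\tag{2.2}$$
where
$$H_{\rm vel}=\int H\big(\nu(dv|x)\,\big|\,\mathcal N\big)\rho(dx),\qquad H_{\rm mic}=\int H(\rho^y|\mu^y)\,\bar\rho(dy),\qquad H_{\rm mac}=H(\bar\rho|\bar\mu).$$
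The collisions dissipate only $H_{\rm vel}$.

### 2.3. A virial inequality

Call $\nu$ *regular* if $d\nu/d\Pi$ is $C^1$, has bounded gradient, and lies between two positive constants. For such $\nu$, let $\rho_t=q_te^{-U}$ be the density of $X_t$. Let $u_t(x)$ and $\Sigma_t(x)$ be the conditional mean and covariance of $V_t$ given $X_t=x$. Put $H(t)=H(\nu p_t|\Pi)$.

**Lemma 2.2.** *Let $\nu$ be regular.*

*(i) The functions $q,1/q,u,\Sigma$ and their $x$-derivatives are jointly continuous, and bounded on bounded time intervals. Moreover $\rho$ and $u$ are $C^1$ in $(t,x)$, and*
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad a:=\partial_tu+(u\cdot\nabla)u=-\nabla U-\gamma u-\rho^{-1}\operatorname{div}(\rho\Sigma).\tag{2.3}$$

*(ii) The functions $H$ and $H_{\rm vel}$ are continuous in time, $H$ is nonincreasing, and $\gamma\int_0^\infty H_{\rm vel}\,dt\le H(0)$.*

The proof is in the Appendix.

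For a real function $F$, we write $\mathcal DF(t)\le Q$ if there are numbers $b,c$ with $b+\gamma c\le Q$ and
$$F(t+h)\le F(t)+ch+\tfrac12bh^2+o(h^2)\qquad(h\to0).$$
This is a one-sided form of $F''+\gamma F'\le Q$. Such bounds can be added and multiplied by positive constants. They pass from $\tilde F$ to $F$ if $F\le\tilde F$ with equality at $t$.

**Lemma 2.3** (Virial inequality). *Let $\nu$ be regular, let $s\ge0$, and let $\eta_t$ be the law of $Y_t=X_t+\sqrt sZ$. Let $\sigma$ be a probability density with finite second moment and finite $S(\sigma)$. Fix $t>0$, let $\nabla\phi$ be the Brenier map from $\eta_t$ to $\sigma$, and put $\xi(y)=y-\nabla\phi(y)$. Then $F=\frac12\mathcal W^2(\eta_\cdot,\sigma)$ satisfies*
$$\mathcal DF(t)\le2H_{\rm vel}(t)+S(\sigma)-S(\eta_t)-\mathbb E\big[\xi(Y_t)\cdot\nabla U(X_t)\big].$$

For $s=0$ and $\sigma=\mu$, this is a version of Lu's acceleration and stress estimates [17]. A self-contained proof is given in Section 4.1.

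## 3. Main Results

We first state a criterion for general potentials. We then apply it to networks of non-convex springs.

### 3.1. Andersen dynamics for potentials that are convex at a coarse scale

**Assumption 3.1.** The potential $U$ is $C^2$ and $\int e^{-U}dx=1$. There are a symmetric matrix $A$ with smallest eigenvalue $\omega^2>0$ and constants $K,\tau,\kappa,\alpha>0$ such that:

- **(A1)** $-KA\le\nabla^2U(x)\le KA$ for all $x$;
- **(A2)** $\nabla^2\bar U(y)\ge\kappa A$ for all $y$;
- **(A3)** $\mu^y$ satisfies $\mathrm{LSI}(\alpha)$ for all $y$.

By (A2), $\bar\mu$ has finite moments of all orders, and by Jensen's inequality so does $\mu$. Put $\Lambda=K\|A\|$. Writing $\nabla^2U=A^{1/2}EA^{1/2}$ with $\|E\|\le K$, we see that
$$\|\nabla^2U\|\le\Lambda,\qquad|\nabla^2U(x)\,\xi|^2\le\Lambda K\;\xi\cdot A\xi .\tag{3.1}$$
Thus the force in a soft direction of $A$ fluctuates little. For springs this expresses Newton's third law.

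**Theorem 3.2.** *Suppose that Assumption 3.1 holds, and let*
$$M=\frac{2\big(1+\Lambda K/(\kappa\alpha)\big)}{1-e^{-2\alpha/\Lambda}},\qquad T=\frac{4(3+2M)}{\gamma}+4\Big(\frac1\kappa+\frac MK\Big)\frac{\gamma}{\omega^2}.$$
*Then for every $\gamma>0$,*
$$\frac18\Big(\frac1\gamma+\frac{\gamma}{K\omega^2}\Big)\le t_{\rm rel}\le T .\tag{3.2}$$
*Moreover, $H(\nu p_t|\Pi)\le2^{1-t/T}H(\nu|\Pi)$ for all $\nu$ and all $t\ge0$.*

The proof is in Section 4. The constants involve neither $N$ nor the condition number of $A$. By Pinsker's inequality, the theorem also bounds the total variation distance. The next statement allows deterministic initial states.

**Corollary 3.3.** *Under Assumption 3.1, for every $\nu$ with finite second moment and every $t\ge0$,*
$$\mathcal W^2(\nu p_t,\Pi)\le C\omega^{-2}\,2^{-t/T}\Big(\mathcal W^2(\nu,\Pi)+N\big(t+\log(2+\omega^{-1})\big)\Big),$$
*where $C$ depends only on $K,\tau,\kappa,\alpha$ and an upper bound for $\|A\|$.*

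**Remark 3.4** (Square-root speed-up). The bounds in (3.2) are smallest when $\gamma$ is of order $\omega$, and then $t_{\rm rel}$ is of order $1/\omega$. By contrast, overdamped Langevin dynamics for $\mu$ has spectral gap at most $K\omega^2$; see (4.7).

**Remark 3.5** (Related dynamics). Assumption 3.1 does not refer to the grouping of coordinates into particles. Hence the results include randomized HMC. They also hold for kinetic Langevin dynamics with friction $\gamma$, with $1/16$ in place of $1/8$ in (3.2); see the Appendix.

### 3.2. Relaxation of Andersen dynamics on networks of non-convex springs

A *network* is a finite graph whose vertices are the $m$ particles and some *anchors*. The anchors are held at arbitrary fixed points of $\mathbb R^n$. Every bond contains a particle, every particle is joined to an anchor by a path, and every particle has degree at most $\Delta$.

Orient the bonds and let $r_e(x)\in\mathbb R^n$ be the vector along bond $e$. Then $r(x)=Dx+\text{const}$, where $D$ is the incidence matrix restricted to the particles. We identify matrices with their tensor products with $I_n$. The Laplacian $A=D^TD$ is positive definite and satisfies $\|A\|\le2\Delta$. Its smallest eigenvalue is again denoted by $\omega^2$. The potential energy is
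$$U(x)=\sum_eV_e(r_e(x)).$$

**Assumption 3.6.** There are $0<k\le K$ and $R\ge0$ such that each $V_e\in C^2(\mathbb R^n)$ satisfies $-K\le\nabla^2V_e\le K$ everywhere and $\nabla^2V_e(r)\ge k$ for $|r|\ge R$.

The potentials may differ from bond to bond, and may have many wells separated by high barriers. A *strand* is a path whose interior vertices are particles of degree two.

**Theorem 3.7.** *Suppose that Assumption 3.6 holds together with one of the following conditions.*

*(a) The inverse temperature $\beta$ is arbitrary, and every bond lies on a strand with at least*
$$\ell_0=64\,(K/k)\exp\big(5\beta K^2R^2/k\big)$$
*bonds.*

*(b) The network is arbitrary, and $\beta R^2\le k^3/(1024\,\Delta K^4)$.*

*Then the rescaled potential satisfies Assumption 3.1 with $A=D^TD$, and with constants depending only on $k$, $K$, $\beta R^2$ and $\Delta$. Consequently, there is a constant $C$ depending only on these four numbers such that, for every $\gamma>0$,*
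$$C^{-1}\Big(\frac1\gamma+\frac\gamma{\omega^2}\Big)\le t_{\rm rel}\le C\Big(\frac1\gamma+\frac\gamma{\omega^2}\Big).$$

The proof is in Section 5. The constant is independent of the number of particles and of the positions of the anchors. We have not optimized its dependence on $\beta$.

**Example 3.8** (Chains). Take a chain of $m\ge\ell_0$ beads anchored at one or both ends, so that $\omega\asymp1/m$. The springs may be double wells. They may also have a rest length, as in $V(r)=\frac12(\sqrt{|r|^2+\epsilon^2}-r_0)^2$ with $r_0>\epsilon>0$. At every temperature and every stretch,
$$t_{\rm rel}\asymp1/\gamma+\gamma m^2 .$$
The optimal total collision frequency $\lambda=\gamma m$ is therefore of order one. With this choice, any initial law whose relative entropy is polynomial in $m$ mixes in total variation in time $O(m\log m)$. For comparison, the bound in [6] requires convex springs, and for anharmonicity of order one it gives a rate of order $m^{-3}$.

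**Example 3.9** (Polymer networks and crystals). Take the box $\{1,\dots,L\}^d\subset\mathbb Z^d$ with anchors on its outer boundary. If each edge is replaced by a strand of $\lceil\ell_0\rceil$ springs, then case (a) applies. If the edges are left as they are, we obtain the non-convex gradient model, and case (b) applies at high temperature. In both cases $t_{\rm rel}\asymp1/\gamma+\gamma L^2$ in every dimension $d$.

One should not expect the conclusion for all networks at all temperatures. On $\mathbb Z^2$, some potentials satisfying Assumption 3.6 exhibit phase coexistence [5].

## 4. Proofs in the coarse-grained convex case

We use the following standard facts.

- **(F1)** If the potential of a measure is $\alpha$-convex, then the measure satisfies $\mathrm{LSI}(\alpha)$. This implies Talagrand's inequality $\mathcal W^2\le2H/\alpha$, which tensorizes and implies a spectral gap of at least $\alpha$. Adding a function of oscillation $\Omega$ to the potential reduces the gap by at most a factor $e^{-\Omega}$. See [3, 22].
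- **(F2)** If $\nabla\phi$ is the Brenier map from a density $\eta$ to a density $\sigma$, then $\eta=\sigma(\nabla\phi)\det\nabla^2\phi$ holds $\eta$-almost everywhere [19]. Here $\nabla^2\phi$ is the absolutely continuous part of the distributional Hessian of the convex function $\phi$, whose singular part is positive semidefinite.
- **(F3)** Let $\zeta_s$ be the law of overdamped Langevin dynamics for a potential with bounded Hessian, and let $H$ be the entropy relative to its invariant probability measure. Then $\mathcal W^2(\zeta_0,\zeta_s)\le s\,(H(\zeta_0)-H(\zeta_s))$. Under $\mathrm{LSI}(\alpha)$, also $H(\zeta_s)\le e^{-2\alpha s}H(\zeta_0)$. See [1, 22].

### 4.1. Proof of the virial inequality

*Proof of Lemma 2.3.* We omit the index $t$. Note that $S(\eta)$ is finite, because $\eta$ is a bounded density with finite second moment.

Let $\chi_h$ solve $\partial_h\chi_h=u_{t+h}(\chi_h)$ with $\chi_0(x)=x$. By Lemma 2.2, $\chi_h$ pushes $\rho_t$ to $\rho_{t+h}$, and $\partial_h^2\chi_h=a_{t+h}(\chi_h)$. The field $a$ is continuous and has linear growth. Hence dominated convergence gives
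$$\chi_h(x)=x+hu(x)+\tfrac12h^2a(x)+o(h^2)\quad\text{in }L^2(\rho).$$
The pair $(\chi_h(X)+\sqrt sZ,\ \nabla\phi(Y))$ couples $\eta_{t+h}$ and $\sigma$, and it is optimal at $h=0$. Therefore $F(t+h)\le F(t)+ch+\frac12bh^2+o(h^2)$ with
$$c=\mathbb E[\xi(Y)\cdot u(X)],\qquad b=\mathbb E\big[|u(X)|^2+\xi(Y)\cdot a(X)\big].$$
By (2.3),
$$b+\gamma c=\mathbb E|u|^2-\mathbb E[\xi(Y)\cdot\nabla U(X)]-\mathbb E\int\xi(x+\sqrt sZ)\cdot\operatorname{div}(\rho\Sigma)(x)\,dx .\tag{4.1}$$

Since $\eta>0$ everywhere, $\phi$ is finite on $\mathbb R^N$. For almost every value $z$ of $Z$, the function $\xi(\cdot+\sqrt sz)$ lies in $L^2(\rho)$. For such $z$, integrate by parts against $\rho\Sigma$ multiplied by a nonnegative cutoff. By (F2), discarding the singular part of the Hessian can only increase the result. The cutoff can then be removed, because $\Sigma$ is bounded and $|\operatorname{div}(\rho\Sigma)|\le C(1+|x|)\rho$. This gives
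$$-\int\xi(x+\sqrt sz)\cdot\operatorname{div}(\rho\Sigma)\,dx\le\int\Big(\operatorname{tr}\Sigma-\operatorname{tr}\big(\Sigma\,\nabla^2\phi(x+\sqrt sz)\big)\Big)\rho\,dx .$$

Applying $\mathsf x\ge1+\log\mathsf x$ to the eigenvalues of $\Sigma^{1/2}\nabla^2\phi\,\Sigma^{1/2}$ yields
$$\operatorname{tr}(\Sigma\nabla^2\phi)\ge N+\log\det\Sigma+\log\det\nabla^2\phi .$$
Inserting both bounds into (4.1), we obtain
$$b+\gamma c\le\mathbb E\big[|u|^2+\operatorname{tr}\Sigma-N-\log\det\Sigma\big]-\mathbb E\log\det\nabla^2\phi(Y)-\mathbb E[\xi(Y)\cdot\nabla U(X)].$$
The first bracket is twice the entropy of $\mathcal N(u,\Sigma)$ relative to $\mathcal N$. Among laws with given mean and covariance, the Gaussian has the smallest such entropy. So the first expectation is at most $2H_{\rm vel}$. By (F2), the second expectation equals $S(\eta)-S(\sigma)$. ∎

In Sections 4.2 and 4.3, Assumption 3.1 holds and $\nu$ is regular.

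### 4.2. Bound at the coarse scale

**Lemma 4.1.** *The function $F_{\rm mac}(t)=\frac12\mathcal W^2(\bar\rho_t,\bar\mu)$ satisfies $F_{\rm mac}\le H_{\rm mac}/(\kappa\omega^2)$ and*
$$\mathcal DF_{\rm mac}\le2H_{\rm vel}-H_{\rm mac}+\frac{\Lambda K}{\kappa\alpha}H_{\rm mic}.$$

*Proof.* The first bound follows from (A2) and (F1). For the second, apply Lemma 2.3 with $s=\tau$ and $\sigma=\bar\mu$. By (A2),
$$S(\bar\mu)-S(\bar\rho)=-H_{\rm mac}+\mathbb E\big[\bar U(Y)-\bar U(Y-\xi)\big]\le-H_{\rm mac}+\mathbb E\Big[\xi\cdot\nabla\bar U(Y)-\frac\kappa2\,\xi\cdot A\xi\Big],$$
where $\xi=\xi(Y)$. Conditioning on $Y$ and using (2.1), we get
$$\mathcal DF_{\rm mac}\le2H_{\rm vel}-H_{\rm mac}+\int\Big(\int\xi(y)\cdot\nabla U\,d(\mu^y-\rho^y)-\frac\kappa2\,\xi(y)\cdot A\xi(y)\Big)\bar\rho(dy).$$
For fixed $y$, (3.1) shows that $x\mapsto\xi(y)\cdot\nabla U(x)$ has Lipschitz constant at most $(\Lambda K\,\xi\cdot A\xi)^{1/2}$. By (A3) and Talagrand's inequality, the inner integral is at most
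$$(\Lambda K\,\xi\cdot A\xi)^{1/2}\Big(\frac2\alpha H(\rho^y|\mu^y)\Big)^{1/2}\le\frac\kappa2\,\xi\cdot A\xi+\frac{\Lambda K}{\kappa\alpha}H(\rho^y|\mu^y).$$
The terms containing $\xi$ cancel, and the claim follows. ∎

The coefficient of $H_{\rm mic}$ in this lemma may be large. The next lemma compensates for it with a functional that is at most of the size of the entropy, with no factor $\omega^{-2}$.

### 4.3. Bound at the fine scale

Define
$$F_{\rm mic}(t)=\inf_\sigma\Big\{\tfrac12\mathcal W^2(\rho_t,\sigma)+\Lambda^{-1}H(\sigma|\mu)\Big\},\qquad\theta=\tfrac12\big(1-e^{-2\alpha/\Lambda}\big).$$

**Lemma 4.2.** *We have $F_{\rm mic}\le H(\rho_t|\mu)/\Lambda$ and $\mathcal DF_{\rm mic}\le2H_{\rm vel}-\theta H_{\rm mic}$.*

*Proof.* For the first bound, take $\sigma=\rho_t$.

For the second, fix $t$. The infimum is attained, since the functional is weakly lower semicontinuous and has weakly compact sublevel sets. A minimizer $\sigma$ has finite second moment and finite $S(\sigma)$. With this $\sigma$ held fixed, the expression in braces lies above $F_{\rm mic}$ at all times and equals it at time $t$. Apply Lemma 2.3 with $s=0$, and use
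$$U(x)-U(x-\xi)-\xi\cdot\nabla U(x)\le\tfrac\Lambda2|\xi|^2 .$$
This gives
$$\mathcal DF_{\rm mic}\le2H_{\rm vel}+H(\sigma|\mu)-H(\rho|\mu)+\tfrac\Lambda2\mathcal W^2(\rho,\sigma)=2H_{\rm vel}+\Lambda F_{\rm mic}-H(\rho|\mu).\tag{4.2}$$

To bound $\Lambda F_{\rm mic}$, we construct a competitor. For each $y$, start overdamped Langevin dynamics for $\mu^y$ from $\rho^y$, and let $\zeta^y$ be its law at time $1/\Lambda$. By (F3) and (A3),
$$H(\zeta^y|\mu^y)+\tfrac\Lambda2\mathcal W^2(\rho^y,\zeta^y)\le\tfrac12H(\zeta^y|\mu^y)+\tfrac12H(\rho^y|\mu^y)\le(1-\theta)H(\rho^y|\mu^y).$$
Put $\zeta=\int\zeta^y\bar\rho(dy)$. Convexity of $\mathcal W^2$ gives $\mathcal W^2(\rho,\zeta)\le\int\mathcal W^2(\rho^y,\zeta^y)\bar\rho(dy)$. Moreover, $\zeta$ and $\mu$ are the $x$-marginals of $\zeta^y(dx)\bar\rho(dy)$ and $\mu^y(dx)\bar\mu(dy)$, so
$$H(\zeta|\mu)\le H_{\rm mac}+\int H(\zeta^y|\mu^y)\,\bar\rho(dy).$$
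Hence $\Lambda F_{\rm mic}\le H_{\rm mac}+(1-\theta)H_{\rm mic}=H(\rho|\mu)-\theta H_{\rm mic}$. Insert this into (4.2). ∎

### 4.4. Proof of the main relaxation bound

*Proof of Theorem 3.2.*

**Upper bound.** First let $\nu$ be regular, and put $\Psi=F_{\rm mac}+MF_{\rm mic}$. Since $u$ is bounded on bounded time intervals, $t\mapsto\rho_t$ is continuous in $\mathcal W$. Both $\sqrt{2F_{\rm mac}}$ and $\sqrt{2F_{\rm mic}}$ are 1-Lipschitz functions of $\rho_t$, so $\Psi$ is continuous.

By definition, $M\theta=1+\Lambda K/(\kappa\alpha)$. Lemmas 4.1 and 4.2, together with (2.2) and $\Lambda\ge K\omega^2$, give
$$\mathcal D\Psi\le Q:=(3+2M)H_{\rm vel}-H,\qquad0\le\Psi\le\Big(\frac1\kappa+\frac MK\Big)\frac{H(0)}{\omega^2}.\tag{4.3}$$

For $\epsilon>0$, let $w$ solve $w''+\gamma w'=Q+\epsilon$ on $[0,T]$ with $w(0)=w(T)=0$. Suppose that $\Psi-w$ were negative somewhere. It would then attain its minimum at an interior point $t$. There $w(t+h)-w(t)\le\Psi(t+h)-\Psi(t)$, which forces $w'(t)=c$ and $w''(t)\le b$ for the numbers $b,c$ in the definition of $\mathcal D\Psi(t)\le Q(t)$. This contradicts the equation for $w$. Thus $\Psi\ge w$, and letting $\epsilon\downarrow0$ gives
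$$\Psi(t)\ge-\int_0^TG(t,s)Q(s)\,ds,\tag{4.4}$$
where the Green's function is
$$G(t,s)=\frac{\big(1-e^{-\gamma(t\wedge s)}\big)\big(e^{-\gamma(t\vee s)}-e^{-\gamma T}\big)e^{\gamma s}}{\gamma\,(1-e^{-\gamma T})}.$$
It satisfies
$$0\le G\le\frac1\gamma,\qquad\int_0^TG(t,s)\,ds=\frac1\gamma\Big(T\,\frac{1-e^{-\gamma t}}{1-e^{-\gamma T}}-t\Big).$$
Since $\gamma T\ge12$, the integral is at least $T/(2\gamma)$ at $t=1/\gamma$. Combining (4.3), (4.4) and Lemma 2.2(ii), we obtain
$$\frac{T}{2\gamma}H(T)\le\Psi(1/\gamma)+\frac{3+2M}{\gamma}\int_0^TH_{\rm vel}\,ds\le\Big[\Big(\frac1\kappa+\frac MK\Big)\frac1{\omega^2}+\frac{3+2M}{\gamma^2}\Big]H(0).$$
The square bracket equals $T/(4\gamma)$. Therefore
$$H(T)\le\tfrac12H(0).\tag{4.5}$$

Now let $\nu$ be any law of finite entropy. Truncating its density above and below, mollifying and normalizing gives regular laws that converge to $\nu$ in total variation, and whose entropies converge to $H(\nu|\Pi)$. By lower semicontinuity of entropy, (4.5) holds for $\nu$. Iteration and monotonicity of $H$ give the exponential bound.

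**Lower bound.** Suppose that $p_t$ halves the entropy of every initial law. Take densities $1+\epsilon f$ with $f$ bounded and centered, and let $\epsilon\to0$. This shows that the adjoint of $p_t$, and hence $p_t$ itself, has norm at most $2^{-1/2}$ on centered functions in $L^2(\Pi)$. For a centered $C^1$ function $f$ such that $f$ and $\nabla f$ grow polynomially, Dynkin's formula gives $\|p_tf-f\|\le t\|\mathcal Gf\|$. Hence
$$t\ge\frac{\|f\|}{4\|\mathcal Gf\|}.\tag{4.6}$$

First let $f$ be the centered energy $U(x)+|v|^2/2$. Then $\mathcal Gf=-\gamma(|v|^2-N)/2$. Since $x$ and $v$ are independent under $\Pi$, we have $\|\mathcal Gf\|\le\gamma\|f\|$. Thus $t\ge1/(4\gamma)$.

Next let $\xi$ be a unit vector with $A\xi=\omega^2\xi$, and let $f$ be $\xi\cdot(x+v/\gamma)$, centered. Then $\mathcal Gf=-\xi\cdot\nabla U/\gamma$. Integration by parts gives $\operatorname{Cov}_\mu(\xi\cdot x,\xi\cdot\nabla U)=1$ and $\|\xi\cdot\nabla U\|^2=\int\xi\cdot\nabla^2U\xi\,d\mu\le K\omega^2$. By the Cauchy–Schwarz inequality,
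$$\|f\|^2\ge\operatorname{Var}_\mu(\xi\cdot x)\ge\frac1{K\omega^2}.\tag{4.7}$$
Now (4.6) gives $t\ge\gamma/(4K\omega^2)$. Averaging the two lower bounds proves (3.2). ∎

### 4.5. Wasserstein bound

*Proof of Corollary 3.3.* We first derive Talagrand's inequality for $\Pi$. Since $I(\mu^y|\mu^{y'})=|y-y'|^2/\tau^2$, (A3) and (F1) give $\mathcal W(\mu^y,\mu^{y'})\le|y-y'|/(\alpha\tau)$. Comparing both $\rho$ and $\mu$ with $\int\mu^y\bar\rho(dy)$, we get
$$\mathcal W(\rho,\mu)\le\Big(\frac{2H_{\rm mic}}\alpha\Big)^{1/2}+\frac1{\alpha\tau}\Big(\frac{2H_{\rm mac}}{\kappa\omega^2}\Big)^{1/2}.$$
By the Cauchy–Schwarz inequality and tensorization, $\mathcal W^2(\cdot,\Pi)\le2C_*H(\cdot|\Pi)$ with
$$C_*=1+\frac1\alpha+\frac1{\alpha^2\tau^2\kappa\omega^2}\le C\omega^{-2}.$$
In particular $\operatorname{Cov}_\Pi\le C_*$, so $-S(\Pi)\le N\log(2\pi eC_*)$.

Let $\nu^\epsilon=\nu*\mathcal N(0,\epsilon^2I_{2N})$. Then $S(\nu^\epsilon)\le-N\log(2\pi e\epsilon^2)$. The function $\mathsf E=-\log\Pi$ has Hessian bounded by $\Lambda_1=1+\Lambda$, and $\int|\nabla\mathsf E|^2d\Pi=\int\operatorname{tr}\nabla^2\mathsf E\,d\Pi\le2N\Lambda_1$. Taylor's formula along an optimal coupling of $\nu$ and $\Pi$ therefore gives
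$$\int\mathsf E\,d\nu^\epsilon\le-S(\Pi)+N+\Lambda_1\mathcal W^2(\nu,\Pi)+\Lambda_1N\epsilon^2 .$$
Consequently,
$$H(\nu^\epsilon|\Pi)\le N\big(1+\Lambda_1\epsilon^2+\log(C_*/\epsilon^2)\big)+\Lambda_1\mathcal W^2(\nu,\Pi).$$

Using the same collisions for two copies of the process gives $\mathcal W^2(\nu p_t,\nu^\epsilon p_t)\le2N\epsilon^2e^{\Lambda_1t}$. Together with Theorem 3.2,
$$\mathcal W^2(\nu p_t,\Pi)\le4N\epsilon^2e^{\Lambda_1t}+8C_*2^{-t/T}H(\nu^\epsilon|\Pi).$$
Choose $\epsilon^2=e^{-\Lambda_1t}2^{-t/T}$, and note that $T\ge4(3/\gamma+\gamma/\Lambda)\ge\Lambda^{-1/2}$. The claim follows. ∎

## 5. Proofs for Andersen dynamics on networks

After rescaling we may take $\beta=1$, with $R$ replaced by $\sqrt\beta R$. Condition (A1) holds because $\nabla^2U=D^T\operatorname{diag}(\nabla^2V_e)D$. The function $e^{-U}$ is integrable because each $V_e$ grows quadratically and $D$ is injective. It remains to verify (A2) and (A3).

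In Sections 5.1 and 5.2 we assume condition (a) and put
$$\Omega=\frac{5K^2R^2}k,\qquad\kappa_0=\frac k8e^{-\Omega},\qquad\ell=\lceil\ell_0\rceil,\qquad\epsilon=\frac2\ell,\qquad\tau=\frac{\ell^2}K .$$
The definition of $\ell_0$ gives $4K\epsilon\le\kappa_0$. For $s\in[0,K]$ and $h\in\mathbb R^N$, let $\mu_{s,h}\propto e^{-W}$, where
$$W(x)=\sum_eV_e^s(r_e(x))+\frac{|x|^2}{2\tau}-h\cdot x,\qquad V_e^s(r)=V_e(r)+\frac s2|r|^2 .$$
Note that $-K\le\nabla^2V_e^s\le2K$ and $\mu^y=\mu_{0,y/\tau}$.

### 5.1. Covariance bound on long strands

**Lemma 5.1.** *For all $s\in[0,K]$ and $h\in\mathbb R^N$,*
$$\operatorname{Cov}_{\mu_{s,h}}(x)\le(\kappa_0A+1/\tau)^{-1}.$$

It is essential that $1/\tau$ has coefficient exactly one here. The proof adapts Helffer's single-site estimate for the Witten Laplacian [15]. In place of coordinate directions, it uses deformations that stretch one bond and spread the compensation along its strand.

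*Proof.* **Deformations.** Let $B=(A+\ell^{-2})^{-1}$ and $\Gamma=DBD^T$, and let $w_e=BD^T\delta_e\in\mathbb R^m$, where $\delta_e$ is the indicator of the bond $e$. Moving $x$ to $x+w_e\otimes z$, with $z\in\mathbb R^n$, changes $r_{e'}$ by $\Gamma_{e'e}z$. Since $\|DB^{1/2}\|\le1$, we have $\Gamma_{ee}\le1$. Also
$$\Gamma_{ee}=\sup_{f\in\mathbb R^m}\big\{2(Df)_e-|Df|^2-\ell^{-2}|f|^2\big\}.$$

Choose a strand of exactly $\ell$ bonds containing $e$. Let $f$ vanish off its interior vertices, with increment $1-1/\ell$ along $e$ and increment $-1/\ell$ along each other bond, traversed in the direction of $e$. Then $(Df)_e=|Df|^2=1-1/\ell$ and $|f|^2\le\ell$. Hence $\Gamma_{ee}\ge1-\epsilon$. Since $|Dw_e|^2+\ell^{-2}|w_e|^2=\Gamma_{ee}$, it follows that
$$\sum_{e'\ne e}\Gamma_{e'e}^2+\ell^{-2}|w_e|^2=\Gamma_{ee}-\Gamma_{ee}^2\le\epsilon .$$

Let $\nabla_e$ denote the derivative in $z$ along $x+w_e\otimes z$. Recalling that $1/\tau=K\ell^{-2}$, we obtain
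$$\nabla_e^2W=\Gamma_{ee}^2\nabla^2V_e^s(r_e)+E_e,\qquad-K\epsilon\le E_e\le2K\epsilon .\tag{5.1}$$
In particular,
$$\nabla_e^2W\le\nabla^2V_e^s(r_e)+4K\epsilon .\tag{5.2}$$

**One bond.** Let $\psi(r)=p(|r|)$ with $p(0)=0$. Here $p'(\mathsf x)=(K+k)\mathsf x$ on $[0,R]$, after which $p'$ decreases with slope $-k/2$ until it reaches zero and then stays zero. Then $0\le\psi\le\Omega$. The Hessian of $\psi$ equals $K+k$ in the ball of radius $R$ and is at least $-k/2$ outside it. So $V_e^s+\psi$ is $(k/2)$-convex.

By (5.1), on each affine space $x+w_e\otimes\mathbb R^n$ the function $W+\psi(r_e)$ is convex in $z$ with constant
$$\Gamma_{ee}^2\,k/2-K\epsilon\ge k/4 .$$
By (F1), the conditional law of $z$ has spectral gap at least $(k/4)e^{-\Omega}=2\kappa_0$.

If a measure $e^{-f}dz$ with generator $L_f$ has gap at least $2\kappa_0$, then Bochner's identity gives, for $g\in C_c^\infty$,
$$\int\big(|\nabla^2g|_{\rm HS}^2+\nabla g\cdot\nabla^2f\,\nabla g\big)e^{-f}=\int(L_fg)^2e^{-f}\ge2\kappa_0\int|\nabla g|^2e^{-f}.$$
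Apply this on each affine space, integrate over these spaces, and use (5.2) and $4K\epsilon\le\kappa_0$. For $g\in C_c^\infty(\mathbb R^N)$ we obtain
$$\int\Big(|\nabla_e^2g|_{\rm HS}^2+\nabla_eg\cdot\nabla^2V_e^s(r_e)\nabla_eg\Big)d\mu_{s,h}\ge\kappa_0\int|\nabla_eg|^2d\mu_{s,h}.\tag{5.3}$$

**Summation over bonds.** Let $Lg=\operatorname{div}(B\nabla g)-\nabla W\cdot B\nabla g$ and $\Phi=B\nabla g$. Bochner's identity for the constant matrix $B$ reads
$$\int(Lg)^2d\mu_{s,h}=\int\Big(|B^{1/2}\nabla^2g\,B^{1/2}|_{\rm HS}^2+\Phi\cdot\nabla^2W\,\Phi\Big)d\mu_{s,h}.$$
Since $\|DB^{1/2}\|\le1$, the first integrand is at least $|DB\nabla^2g\,BD^T|_{\rm HS}^2$. The diagonal blocks of this matrix are the $\nabla_e^2g$. Since $(D\Phi)_e=\nabla_eg$, the second integrand equals
$$\sum_e\nabla_eg\cdot\nabla^2V_e^s(r_e)\nabla_eg+|\Phi|^2/\tau .$$
Summing (5.3) over $e$ therefore yields
$$\int(Lg)^2d\mu_{s,h}\ge\int\Phi\cdot(\kappa_0A+1/\tau)\Phi\,d\mu_{s,h}.$$
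Consequently, for every $\xi\in\mathbb R^N$,
$$-\int(\xi\cdot x)\,Lg\,d\mu_{s,h}=\int\xi\cdot\Phi\,d\mu_{s,h}\le\big(\xi\cdot(\kappa_0A+1/\tau)^{-1}\xi\big)^{1/2}\|Lg\|_{L^2(\mu_{s,h})}.$$

The functions $Lg$ are dense among centered functions in $L^2(\mu_{s,h})$. Indeed, a function $f$ orthogonal to all of them lies in $H^1_{\rm loc}$ and solves $Lf=0$. For cutoff functions $\chi$ it satisfies $\int|B^{1/2}\nabla(\chi f)|^2d\mu_{s,h}=\int f^2|B^{1/2}\nabla\chi|^2d\mu_{s,h}$, so $f$ is constant. Taking the supremum over $g$ with $\|Lg\|\le1$ proves the lemma. ∎

### 5.2. Log-Sobolev inequality for the tethered measures

**Lemma 5.2.** *Every $\mu^y$ satisfies $\mathrm{LSI}(\alpha)$ with $\alpha=\tau^{-1}e^{-K/\kappa_0}$.*

We use the stochastic localization argument of Chen and Eldan [9], which is closely related to the criterion in [4]. It is applied here in the bond variables.

*Proof.* Let $\zeta=f\mu^y$, with $f$ smooth and bounded between positive constants. Observe the process $O_s=s\,r(X)+\mathsf B_s$, where $\mathsf B$ is an independent Brownian motion.

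If $X\sim\mu^y$, the conditional law of $X$ given $O_{[0,s]}$ is $\mu_s:=\mu_{s,h}$ with $h=y/\tau+D^TO_s$. If $X\sim\zeta$, it is $\zeta_s\propto f\mu_s$. Let $J(s)=\mathbb E\,H(\zeta_s|\mu_s)$, where the expectation is taken with $X\sim\zeta$.

By the chain rule, $J(0)-J(s)$ is the relative entropy between the two laws of $O_{[0,s]}$. In its own filtration, $O$ is a Brownian motion with drift $\int r\,d\zeta_s$ under one law and drift $\int r\,d\mu_s$ under the other. Girsanov's theorem gives
$$J(0)-J(s)=\frac12\int_0^s\mathbb E\Big|\int r\,d(\zeta_{s'}-\mu_{s'})\Big|^2ds' .$$

By Lemma 5.1, $\operatorname{Cov}(r)\le D(\kappa_0A)^{-1}D^T\le1/\kappa_0$ under every linear tilt of $\mu_s$. Hence the centered log-Laplace transform of $r$ at any vector $\xi$ is at most $|\xi|^2/(2\kappa_0)$. The entropy inequality then gives
$$\frac12\Big|\int r\,d(\zeta_s-\mu_s)\Big|^2\le\frac{H(\zeta_s|\mu_s)}{\kappa_0}.$$
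Thus $J'\ge-J/\kappa_0$ almost everywhere, and $H(\zeta|\mu^y)=J(0)\le e^{K/\kappa_0}J(K)$.

At $s=K$ the potential $W$ is $(1/\tau)$-convex. By (F1) and $\mathbb E\,\zeta_K=\zeta$,
$$J(K)\le\frac\tau2\,\mathbb E\int|\nabla\log f|^2d\zeta_K=\frac\tau2I(\zeta|\mu^y).$$
This proves the inequality for such $f$, and the general case follows by approximation. ∎

### 5.3. Proof of the main result for networks

*Proof of Theorem 3.7.*

**Case (a).** Lemma 5.2 gives (A3). By (2.1) and Lemma 5.1,
$$\nabla^2\bar U\ge\frac1\tau-\frac1{\tau^2}\Big(\kappa_0A+\frac1\tau\Big)^{-1}=\kappa_0A\,(1+\tau\kappa_0A)^{-1}\ge\frac{\kappa_0}{1+2\Delta\tau\kappa_0}A .$$
This is (A2).

**Case (b).** Here a small amount of smoothing already averages out the non-convexity, much as in the one-step integration of Cotar, Deuschel and Müller [10]. Take $\tau=k/(16\Delta K^2)$. Since $\|\nabla^2U\|\le2\Delta K\le1/(2\tau)$, the potential of $\mu^y$ has Hessian between $1/(2\tau)$ and $3/(2\tau)$. So (A3) holds with $\alpha=1/(2\tau)$. By the Poincaré inequality and (3.1),
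$$\operatorname{Cov}_{\mu^y}(\nabla U)\le2\tau\cdot2\Delta K^2A=\frac k4A .$$

Fix a bond $e$ and one coordinate of a particle in $e$. Conditionally on all other coordinates, it has a density $e^{-f}$ with $f''\le3/(2\tau)$. Taylor's formula at the minimum of $f$ shows that this density is at most $\sqrt{3/(4\pi\tau)}\le1/(2\sqrt\tau)$. Hence $\mu^y(|r_e|<R)\le R/\sqrt\tau$. Condition (b) gives $R/\sqrt\tau\le k/(8K)$, so
$$\int\nabla^2V_e(r_e)\,d\mu^y\ge k-2K\frac R{\sqrt\tau}\ge\frac{3k}4 .$$
The first formula for $\nabla^2\bar U$ in (2.1) now gives (A2) with $\kappa=k/2$.

In both cases the bounds on $t_{\rm rel}$ follow from Theorem 3.2, because $M$ is increasing in $\Lambda$ and $\Lambda\le2\Delta K$. ∎

## 6. Appendix

This appendix proves the properties of regular solutions used above, and justifies Remark 3.5.

*Proof of Lemma 2.2.* Given the collision times and the colliding particles, the transition kernel is a composition of Hamiltonian flows and operators $\mathsf P_i$. Each $\mathsf P_i$ is self-adjoint in $L^2(\Pi)$ and commutes with the flip $v\mapsto-v$. The adjoint of the flow is its conjugate by this flip. Since the Poisson process is invariant under time reversal, $g_t=d(\nu p_t)/d\Pi$ satisfies
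$$g_t(x,v)=\mathbb E_{(x,-v)}\big[g_0(X_t,-V_t)\big].\tag{6.1}$$

For fixed collisions, $(X_t,V_t)$ is a $C^1$ function of the initial state, with derivative bounded by $e^{Ct}$. Almost surely there is no collision at a given time. So $g_t$ has the same upper and lower bounds as $g_0$. Moreover, $g$ and $\nabla g$ are jointly continuous, and bounded on bounded time intervals. Integration in $v$ gives the stated properties of $q,u,\Sigma$, and the continuity of $H$ and $H_{\rm vel}$.

Dynkin's formula for test functions $f(x)$ and $v\cdot\Phi(x)$ gives
$$\partial_t\rho=-\operatorname{div}(\rho u),\qquad\partial_t(\rho u)=-\operatorname{div}\big(\rho(u\otimes u+\Sigma)\big)-\rho\nabla U-\gamma\rho u$$
in the sense of distributions. The right-hand sides are continuous, so these identities hold pointwise. They imply (2.3).

For the same reason, $\partial_tg=-\mathcal Lg+\gamma\sum_i(\mathsf P_ig-g)$ holds pointwise. The transport term does not change $\int g\log g\,d\Pi$. Jensen's inequality gives $\int\mathsf P_ig\log g\,d\Pi\le\int g\log\mathsf P_ig\,d\Pi$. Therefore
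$$-H'=\gamma\sum_i\int(g-\mathsf P_ig)\log g\,d\Pi\ge\gamma\sum_i\int g\log\frac g{\mathsf P_ig}\,d\Pi\ge\gamma H_{\rm vel},$$
where the last step is tensorization of entropy for the product measure $\mathcal N$. Integration in time proves (ii). ∎

*Kinetic Langevin dynamics.* Replace the collision operator by $\gamma(\Delta_v-v\cdot\nabla_v)$. Formula (6.1) and the derivative bound remain valid, because the noise is additive. The generator acts on $f(x)$ and $v\cdot\Phi(x)$ exactly as before, so Lemma 2.2(i) holds.

On bounded time intervals, $g$ is square integrable with values in $L^2(\mu;H^1(\mathcal N))$. Since $\mathcal Lg\in L^2(\Pi)$, the derivative $\partial_tg$ is square integrable with values in the dual space. The chain rule and the Gaussian log-Sobolev inequality give
$$-H'=\gamma\int\frac{|\nabla_vg|^2}g\,d\Pi\ge2\gamma H_{\rm vel},$$
so Lemma 2.2(ii) holds as well. The upper bounds in Section 4 use the dynamics only through Lemma 2.2 and the synchronous coupling estimate, which is unchanged. In the lower bound, the generator applied to the energy doubles, which accounts for the factor $1/16$.
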